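\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\bo}{\mathscr{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hg}{H_{\nabla}}
\newcommand{\Hd}{H_{\mathrm{div}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Optimal Decay of Wavelets Orthogonal for the Dirichlet Form]{Optimal Decay of Wavelets Orthogonal for the Dirichlet Form and of Divergence-free Wavelets}
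\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orthonormal wavelets that diagonalize the Laplacian, and the closely related orthonormal divergence-free wavelets, have long been known to exist with exponential decay. On the line the former can be compactly supported. We determine their optimal order of decay in every dimension $d\ge2$. In the plane, we construct orthonormal wavelet bases of both kinds with any finite smoothness and with Gaussian decay, and we prove that Gaussian decay is optimal. For $d\ge3$, we prove that no orthonormal wavelet basis of either kind decays faster than exponentially. The obstruction is arithmetic: a circle can contain arbitrarily many lattice points. If only different scales are required to be orthogonal, then the optimal decay for the Dirichlet form is $\exp(-c|x|^{d/(d-1)})$ for all $d\ge 2$. The planar construction rests on an interpolation theorem for isometric matrix-valued filters, which prescribes their action along a whole complex line of frequencies.
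\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Background on Operator-adapted Wavelets}
A basis that is orthonormal for the Dirichlet form $\int\nabla u\cdot\ol{\nabla v}$ turns the Laplacian into the identity matrix. Such bases are used in multilevel solvers and in constructive field theory, and their value depends on how well they are localized. We begin with the definitions.

Throughout the paper $d\ge2$ and $\wh f(\xi):=\int_{\R^d}f(x)e^{-ix\cdot\xi}dx$. We write
\[
q(\xi):=\xi_1^2+\cdots+\xi_d^2,\qquad \xi^{(k)}:=\xi+2\pi k,\qquad \xi\in\C^d,\ k\in\Z^d .
\]
Let $\dot H^1(\R^d)$ be the space of functions $u$ with $\nabla u\in L_2$, modulo constants, with the norm $\|\nabla u\|_{L_2}$. The space $(L_2(\R^d))^d$ is the orthogonal sum of $\Hg:=\{\nabla u: u\in\dot H^1(\R^d)\}$ and the space $\Hd$ of divergence-free fields. The orthogonal projections onto these two spaces are the Fourier multipliers
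\be
\fi
\begin{equation}\label{Pi}
\Pi(\xi)=\xi\xi^\tp/q(\xi)\qquad\text{and}\qquad \Pi(\xi)=I_d-\xi\xi^\tp/q(\xi),
\end{equation}
respectively. If $d=2$, then a rotation by a right angle maps $\Hg$ onto $\Hd$.

Let $H$ be $\Hg$ or $\Hd$, and let $\Psi=[\Psi^1,\ldots,\Psi^L]$ be a $d\times L$ matrix function with columns in $H$. Put
\[
\Psi^l_{j,k}:=2^{jd/2}\Psi^l(2^j\cdot-k),\qquad W_j:=\ol{\operatorname{span}}\{\Psi^l_{j,k}: k\in\Z^d,\ 1\le l\le L\},\qquad j\in\Z.
\]
We call $\Psi$ a \emph{scale-orthogonal wavelet} of $H$ with $L$ generators if $\{\Psi^l_{0,k}\}_{k,l}$ is a Riesz basis of $W_0$ and $H$ is the orthogonal sum of the spaces $W_j$. If $\{\Psi^l_{0,k}\}_{k,l}$ is also orthonormal, then $\Psi$ is an \emph{orthonormal wavelet} of $H$. For $\Psi^l=\nabla\psi^l$, this means that the functions $2^{j(d/2-1)}\psi^l(2^j\cdot-k)$ form an orthonormal basis of $\dot H^1(\R^d)$. No multiresolution analysis is assumed.

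On the line, the primitive of a compactly supported orthonormal wavelet is compactly supported and is orthonormal for the Dirichlet form. In higher dimensions, Battle \cite{bat88} obtained exponentially decaying wavelets for this form from a block spin construction, and Battle and Federbush \cite{bf93} constructed orthonormal divergence-free wavelets with exponential decay. Lemari\'e-Rieusset showed that divergence-free wavelets can be compactly supported if they are only biorthogonal \cite{lr92}, but not if they are orthonormal \cite{lr94}. Battle \cite{bat13} later gave a compactly supported expansion for the Dirichlet form without requiring orthonormality.

The same question arises in numerical analysis. Sudarshan \cite[p.~83]{sud05} asked for wavelets that are scale-orthogonal in energy, stable, and locally supported or rapidly decaying; see \cite[Section~1.1.4]{os17}. The gamblets of \cite{owh17,os17} achieve this with exponential decay, even for rough coefficients. Hauck and Peterseim \cite{hp23} conjectured that on a single scale the localization error on a patch of $\ell$ layers can be made as small as $\exp(-c\ell^{d/(d-1)})$. This local estimate has recently been proved; see \cite{hmp26} and the earlier proofs cited there. It concerns functions that change with $\ell$. The hierarchical bases built on this idea in \cite{gmpz24} are only approximately orthogonal across scales, and the existence of an exactly orthogonal local version is raised in \cite[Section~2.3]{gmpz24}.

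Thus, to our knowledge, it has remained open whether exactly orthogonal wavelets for the Laplacian can decay faster than exponentially, and if so, how fast.

\subsection{Our Contributions}
We answer this question in every dimension. Let $r_{d-1}(N)$ be the number of $k\in\Z^{d-1}$ with $|k|^2=N$. Our main result concerns orthonormal wavelets.

\begin{theorem}\label{thm:on}
\begin{enumerate}
\item[(1)] For every $n\in\N$, there exist complex-valued functions $\psi^1,\ldots,\psi^{12}\in C^n(\R^2)$ and constants $C,c>0$ such that
\[
|\partial^\mu\psi^l(x)|\le Ce^{-c|x|^2},\qquad x\in\R^2,\quad |\mu|\le n,\quad 1\le l\le 12,
\]
and $\{\psi^l(2^j\cdot-k): j\in\Z,\ k\in\Z^2,\ 1\le l\le12\}$ is an orthonormal basis of $\dot H^1(\R^2)$. Consequently, the fields $[-\partial_2\psi^l,\partial_1\psi^l]^\tp$ form an orthonormal wavelet of $\Hd$.
\item[(2)] Let $d\ge2$, and let $\Psi$ be an orthonormal wavelet of $\Hg$ or $\Hd$ with $L$ generators such that $\int|\Psi(x)|e^{\gamma|x|}dx<\infty$. Then
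\begin{equation}\label{count}
\#\{k\in\Z^d: q(\xi^{(k)})=0\}\le\frac{L}{2^d-1}\qquad\text{for all }\xi\in\C^d\text{ with }0<|\im\xi|<\gamma.
\end{equation}
In particular, $r_{d-1}(N)\le L/(2^d-1)$ for all positive integers $N<(\gamma/2\pi)^2$. Hence, if $d\ge3$, then $\gamma$ is bounded in terms of $d$ and $L$, and $\gamma\le C_dL^{1/(d-3)}$ if $d\ge4$. If $d=2$ and $L<6$, then $\gamma\le\pi$.
\end{enumerate}
\end{theorem}

The second result settles the scale-orthogonal case. For $d=2$, its item (2) also shows that the Gaussian decay in Theorem~\ref{thm:on} is optimal.

\begin{theorem}\label{thm:so}
Let $d\ge2$ and $p:=d/(d-1)$.
\begin{enumerate}
\item[(1)] For every $n\in\N$, there exist $2^d-1$ real-valued functions $\psi^l\in C^n(\R^d)$ and $C,c>0$ such that $|\partial^\mu\psi^l(x)|\le Ce^{-c|x|^p}$ for $|\mu|\le n$, and the fields $\nabla\psi^l$ form a scale-orthogonal wavelet of $\Hg$.
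\item[(2)] For every $L\in\N$, there is a constant $c_0=c_0(d,L)$ such that every scale-orthogonal wavelet $\Psi$ of $\Hg$ or $\Hd$ with $L$ generators satisfies $\int|\Psi(x)|^2e^{c_0|x|^p}dx=\infty$.
\end{enumerate}
\end{theorem}

Together with the known exponentially decaying bases, these theorems give the following optimal orders of decay for the Dirichlet form.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c}
 & $d=2$ & $d\ge3$\\ \hline
orthonormal & $\exp(-c|x|^2)$ & $\exp(-c|x|)$\\
scale-orthogonal & $\exp(-c|x|^2)$ & $\exp(-c|x|^{d/(d-1)})$
\end{tabular}
\end{center}

To prove item (1) of Theorem~\ref{thm:on}, we construct an orthonormal multiwavelet of $L_2(\R^2)$ whose Fourier transform vanishes on the complex line $\xi_1=i\xi_2$, and we divide by $\xi_1-i\xi_2$. This calls for a paraunitary filter bank with sum rules of infinite order along that line. The next theorem supplies its low-pass part.

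We need some notation. For a matrix $A$, let $A^\dagger$ be its conjugate transpose and $|A|$ its operator norm. For a holomorphic matrix function $F$, put $F^*(\xi):=F(\bar\xi)^\dagger$. Let $\cA$ be the algebra of $2\pi\Z^2$-periodic entire functions $F$ on $\C^2$ with $|F(\xi)|\le Ce^{C|\im\xi|^2}$ for some $C$. Equivalently, the Fourier coefficients of $F$ are $\bo(e^{-c|k|^2})$ for some $c>0$. Let $\cE$ be the algebra of entire functions $f$ on $\C$ with $|f(t)|\le Ce^{C|t|^2}$ for some $C$. Put
\[
\Lambda:=\Z+i\Z,\qquad \xi(t):=\pi(t,-it),\qquad (\rho F)(t):=F(\xi(t)),\qquad t\in\C.
\]
Thus $\rho$ is the restriction to the line $\xi_1=i\xi_2$. For $\xi\in\R^2$, let $\delta(\xi)$ be the distance from $\xi$ to $2\pi\Z^2$ in the maximum norm. The vectors $e_i$ are the standard unit vectors. When matrices of different heights are compared, the shorter one is padded with zero rows at the bottom.

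\begin{theorem}\label{thm:iso}
Let $m\in\N$ and $M:=4m+3$. Let $X^\flat$ be a $2\pi\Z^2$-periodic $8\times2$ matrix of $C^\infty$ functions on $\R^2$ which is real analytic near the origin and has orthonormal columns. Suppose that $f\in\cE$ and $w\in\cE^8$ satisfy
\begin{enumerate}
\item[(i)] $f(\lambda)=\lambda/|\lambda|$ and $w(-\lambda)^\dagger w(\lambda)=0$ for all $\lambda\in\Lambda\setminus\{0\}$, and the first entry of $w$ is $1/2$;
\item[(ii)] $f(t)=\bo(|t|^M)$ and $w(t)=(\rho X^\flat)(t)e_1+\bo(|t|^M)$ as $t\to0$.
\end{enumerate}
Put $v:=[1,f]^\tp$. Then for every $\eps>0$ there exists $X\in\cA^{13\times2}$ such that
\begin{equation}\label{iso}
X^*X=I_2,\qquad(\rho X)v=w,\qquad|X(\xi)-X^\flat(\xi)|\le\eps\,\delta(\xi)^m\quad\text{for all }\xi\in\R^2.
\end{equation}
\end{theorem}

A few comments place these results among earlier ones.
\begin{enumerate}
\item[(1)] The decay is limited by the complex zeros of $q$, whose image modulo $2\pi\Z^d$ is the Fermi variety of the Laplacian (see \cite{kuc16}). The growth of this variety gives the exponent $d/(d-1)$, and its self-intersections give \eqref{count}. At most two branches meet at a point if $d=2$, whereas arbitrarily many do if $d\ge3$.
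\item[(2)] Theorems~\ref{thm:on} and~\ref{thm:so} replace the compact support hypothesis in \cite{lr94} by optimal decay conditions. They also show that the exponent of \cite{hp23} is compatible with exact scale-orthogonality in every dimension, but with exact orthonormality only in the plane.
\item[(3)] The usual orthonormalization by the inverse square root of a Gram matrix creates complex singularities and yields only exponential decay. Theorem~\ref{thm:iso} avoids this step. Its finite-order relatives are the normal forms of matrix-valued filters in \cite{hm03,hl21}, which use strongly invertible matrices to prescribe finitely many derivatives at the origin. From those normal forms we take the weight $\operatorname{diag}(\delta^m,I)$ for our regularity estimate.
\end{enumerate}

\subsection{Structure of the Paper}
Section~\ref{sec:iso} collects the lemmas on entire functions and proves Theorem~\ref{thm:iso}. Section~\ref{sec:obs} studies arbitrary scale-orthogonal wavelets and proves item (2) of Theorems~\ref{thm:on} and~\ref{thm:so}. The two constructions are carried out in Sections~\ref{sec:on} and~\ref{sec:so}. Section~\ref{sec:rem} gives some consequences and lists what remains open. The letters $C$ and $c$ denote positive constants that may change from line to line. We put $\T^d:=[-\pi,\pi)^d$, and periodic means $2\pi\Z^d$-periodic.

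\section{Isometric Filters with Prescribed Action on a Complex Line}\label{sec:iso}

The proof of Theorem~\ref{thm:iso} uses four lemmas. The first two hold in every dimension and will be needed again later. The first one is classical.

\begin{lemma}\label{lem:ent}
\begin{enumerate}
\item[(1)] Let $s>0$. Suppose that $F$ and $G\not\equiv0$ are entire functions of one or several variables, both bounded by $Ce^{C|\xi|^s}$, and that $F/G$ is entire. Then $F/G$ satisfies a bound of the same form.
\item[(2)] Suppose that $\wh\psi$ is entire on $\C^d$ and $|\wh\psi(\alpha+i\beta)|\le C(1+|\alpha|)^{-n-d-1}e^{C|\beta|^d}$ for $\alpha,\beta\in\R^d$. Then $\psi\in C^n(\R^d)$ and $|\partial^\mu\psi(x)|\le Ce^{-c|x|^{d/(d-1)}}$ for $|\mu|\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $G(0)\ne0$. The mean of $\log|G|$ over the ball $|\xi|\le R$ is at least $\log|G(0)|$. Hence the means of $\log^-|G|$ and of $\log^+|F/G|$ over this ball are $\bo(1+R^s)$. Now apply the sub-mean value inequality to $\log^+|F/G|$ on balls of radius $R/2$.

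(2) Shifting the inversion integral to $\R^d+i\beta$ gives $|\partial^\mu\psi(x)|\le C(1+|\beta|)^ne^{C|\beta|^d-\beta\cdot x}$. Take $\beta$ in the direction of $x$ with $|\beta|=\kappa|x|^{1/(d-1)}$, where $\kappa>0$ is small.
\end{proof}

The function in the next lemma is the zeta-regularized determinant of the Laplacian on a torus with twisted boundary conditions; cf.\ \cite{rs73}. We need its growth for complex twists.

\begin{lemma}\label{lem:D}
There is an even periodic entire function $D$ on $\C^d$ with the following properties:
\begin{enumerate}
\item[(1)] $|D(\xi)|\le Ce^{C|\im\xi|^d}$.
\item[(2)] Near each $\xi^0\in\C^d$, the function $D$ is a zero-free holomorphic function times the product of those finitely many $q(\xi^{(k)})$ that vanish at $\xi^0$.
\item[(3)] $D>0$ on $\R^d\setminus2\pi\Z^d$. In particular $D^*=D$, and $D/q$ is entire and positive on $(-2\pi,2\pi)^d$.
\end{enumerate}
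\end{lemma}

\begin{proof}
Let $\gamma_0$ be Euler's constant and $\chi(z):=z\exp\big(\gamma_0-\int_0^z\frac{1-e^{-s}}{s}ds\big)$. This entire function has a simple zero at $0$ and no other zero. By the series for the exponential integral,
\[
\chi(z)=\exp\Big(-\int_1^\infty e^{-zs}\frac{ds}{s}\Big),\qquad\re z>0.
\]
So $|\log\chi(z)|\le e^{-\re z}$ for $\re z\ge1$. For $t>0$, define
\[
D_t(\xi):=\exp\Big(\frac2d(4\pi t)^{-d/2}-\int_0^t(4\pi s)^{-d/2}\sum_{k\ne0}e^{-|k|^2/(4s)+ik\cdot\xi}\,\frac{ds}{s}\Big)\prod_{k\in\Z^d}\chi\big(tq(\xi^{(k)})\big).
\]
The integral and the product converge locally uniformly on $\C^d$. Thus $D_t$ is even, periodic and entire, and it satisfies (2) and (3). For $\xi\in\R^d\setminus2\pi\Z^d$, the Poisson summation formula gives
\[
t\,\partial_t\log D_t(\xi)=-(4\pi t)^{-d/2}\sum_{k\in\Z^d}e^{-|k|^2/(4t)+ik\cdot\xi}+\sum_{k\in\Z^d}e^{-t|\xi^{(k)}|^2}=0.
\]
Hence $D:=D_t$ does not depend on $t$.

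Let $|\im\xi|\le R$ with $R\ge8$, and take $t=R^{-2}$. For $s\le t$ and $k\ne0$ we have $|k|R\le|k|^2/(8s)$, so the integral is bounded independently of $R$. There are $\bo(R^d)$ indices $k$ with $|\re\xi^{(k)}|\le2R$, and each corresponding factor is at most $\max_{|z|\le5}|\chi(z)|$. For the other indices, $\re(tq(\xi^{(k)}))\ge|\re\xi^{(k)}|^2/R^2-1\ge1$, so the logarithms of their factors add up to $\bo(R^d)$. Therefore $|D(\xi)|\le e^{CR^d}$.
\end{proof}

For the rest of this section, $d=2$. We use the coordinates
\[
\zeta:=(\xi_1+i\xi_2)/(2\pi),\qquad\zeta':=(\xi_1-i\xi_2)/(2\pi).
\]
Then $q=4\pi^2\zeta\zeta'$, and the periods act by $(\zeta,\zeta')\mapsto(\zeta+\lambda,\zeta'+\bar\lambda)$ with $\lambda\in\Lambda$. The points $\xi(t)$ and $\ol{\xi(t)}$ have coordinates $(t,0)$ and $(0,\bar t)$. So $\rho F$ records the values of $F$ on the line $\zeta'=0$, and $\rho F^*$ records its values on the line $\zeta=0$. Since $\ol{\xi(\lambda)}-\xi(-\lambda)\in2\pi\Z^2$, every $F\in\cA$ satisfies
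\begin{equation}\label{compat}
(\rho F^*)(\lambda)=\ol{(\rho F)(-\lambda)},\qquad\lambda\in\Lambda.
\end{equation}
We show that there is no other relation between $\rho F$ and $\rho F^*$. Let $\sigma$ be the Weierstrass sigma function of $\Lambda$ and $\sigma_0(t):=\sigma(t)/t$. Then $\sigma_0\in\cE$, $\sigma_0(0)=1$, and the zeros of $\sigma_0$ are simple and form the set $\Lambda\setminus\{0\}$.

\begin{lemma}\label{lem:ext}
Let $M\in\N$.
\begin{enumerate}
\item[(1)] Let $|c_\lambda|\le Ce^{C|\lambda|^2}$ for $\lambda\in\Lambda\setminus\{0\}$, and let $g$ be holomorphic near $0\in\C$. There exists $f\in\cE$ with $f(\lambda)=c_\lambda$ for $\lambda\in\Lambda\setminus\{0\}$ and $f=g+\bo(|t|^M)$ as $t\to0$.
\item[(2)] Let $f,g\in\cE$ satisfy $g(\lambda)=\ol{f(-\lambda)}$ for all $\lambda\in\Lambda$. Let $G$ be holomorphic near $0\in\C^2$ with $f=\rho G+\bo(|t|^M)$ and $g=\rho G^*+\bo(|t|^M)$. There exists $F\in\cA$ with $\rho F=f$, $\rho F^*=g$ and $F=G+\bo(|\xi|^M)$ as $\xi\to0$.
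\item[(3)] A function $F\in\cA$ satisfies $\rho F=\rho F^*=0$ if and only if $F\in D\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $f(t):=\sum_{\lambda\ne0}c_\lambda\sigma_0(t-\lambda)e^{A\bar\lambda(t-\lambda)}+\sigma_0(t)P(t)$. The term of index $\lambda$ is bounded by
\[
C\exp\big((C+A/2)|t|^2-(A/2-C)|\lambda|^2\big),
\]
with $C$ independent of $A$. So $f\in\cE$ for large $A$. Since $\sigma_0(0)=1$, a suitable polynomial $P$ adjusts the derivatives at $0$.

(2) For $f\in\cE$, define
\[
(\cI f)(\xi):=\sum_{\lambda\in\Lambda}f(\zeta+\lambda)\,\sigma_0(\zeta'+\bar\lambda)\,e^{-A(\zeta+\lambda)(\zeta'+\bar\lambda)}.
\]
This is the periodization of a function bounded by $C\exp\big(C|\xi|^2-\frac{A}{4\pi^2}(|\re\xi|^2-|\im\xi|^2)\big)$. So $\cI f\in\cA$ for large $A$. On the line $\zeta'=0$ only the term $\lambda=0$ survives, and therefore $\rho\cI f=f$. If $f$ vanishes on $\Lambda$, then all terms vanish on the line $\zeta=0$, that is, $\rho(\cI f)^*=0$.

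By \eqref{compat} and the assumption, $g_1:=g-\rho(\cI f)^*$ vanishes on $\Lambda$. Hence $F_1:=\cI f+(\cI g_1)^*$ satisfies $\rho F_1=f$ and $\rho F_1^*=g$. The difference $F_1-G$ is $\bo(|\xi|^M)$ on both coordinate lines. Near the origin it therefore equals $\zeta\zeta'G_1+\bo(|\xi|^M)=DG_2+\bo(|\xi|^M)$ with $G_1,G_2$ holomorphic. Take $F:=F_1-DP$, where $P$ is a trigonometric polynomial with $P=G_2+\bo(|\xi|^M)$.

(3) By Lemma~\ref{lem:D}, $D$ vanishes exactly on the lines $\zeta=\lambda$ and $\zeta'=\lambda$, $\lambda\in\Lambda$, and to first order on each of them. If $\rho F=\rho F^*=0$, then $F$ vanishes on all these lines by periodicity. So $F/D$ is entire and periodic, and it lies in $\cA$ by Lemma~\ref{lem:ent}. The converse is clear.
\end{proof}

Strictly positive trigonometric polynomials are sums of Hermitian squares \cite{dri04}. We need a version in $\cA$ with a fixed number of squares. The difficulty is that a Gaussian weight is not submultiplicative. For a periodic matrix function $F$ with Fourier coefficients $F_k$ and for $c\ge0$, put $\|F\|_c:=\sum_k|F_k|e^{c|k|^2}$.

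\begin{lemma}\label{lem:sos}
If $R=R^*\in\cA^{2\times2}$ and $\|R\|_0\le1/32$, then $I_2+R=B^*B$ for some $B\in\cA^{4\times2}$.
\end{lemma}

\begin{proof}
By dominated convergence, $\|R\|_c\le3/64$ for some $c>0$. Let $Q_1:=\{k:k_1\ge0,k_2\ge0\}$ and $Q_2:=\{k:k_1\ge0,k_2\le0\}$. Let $\nu(k)$ be the number of the four quadrants $\pm Q_1,\pm Q_2$ that contain $k$. Define $S_iF$ by $(S_iF)_k:=F_k/\nu(k)$ for $k\in Q_i$ and $(S_iF)_k:=0$ otherwise. If $F=F^*$, then
\[
\sum_{i=1}^2\big(S_iF+(S_iF)^*\big)=F.
\]
Two points $k,k'$ of the same quadrant satisfy $|k-k'|^2\le|k|^2+|k'|^2$. Therefore
\[
\|(S_iF)^*(S_iG)\|_c\le\|F\|_c\|G\|_c .
\]
It follows that $F\mapsto2R-\sum_i(S_iF)^*(S_iF)$ maps the complete set $\{F=F^*:\|F\|_c\le1/8\}$ into itself with Lipschitz constant at most $1/2$. Let $F$ be the fixed point, and let $B$ consist of the two blocks $(I_2+S_iF)/\sqrt2$. Then $B\in\cA^{4\times2}$ and $B^*B=I_2+\frac12\big(F+\sum_i(S_iF)^*(S_iF)\big)=I_2+R$.
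\end{proof}

We now prove Theorem~\ref{thm:iso}. The problem is solved first on the line, then to high order along the line, and then exactly. The last step appends a sum of squares as extra rows, a device used for tight frames in \cite{ls06}.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:iso}}]
\emph{Step 1: the lattice points.} Let $\lambda\in\Lambda\setminus\{0\}$. By (i), the vectors $v(\lambda)$ and $v(-\lambda)$ are orthogonal and have length $\sqrt2$. Define the $8\times2$ matrices
\[
Z_\lambda:=\frac{w(\lambda)v(\lambda)^\dagger}{2}+\frac{w(-\lambda)v(-\lambda)^\dagger}{|w(-\lambda)|^2}.
\]
Since $|w|\ge1/2$, we have $|Z_\lambda|\le Ce^{C|\lambda|^2}$. Using $w(-\lambda)^\dagger w(\lambda)=0$, we obtain
\begin{equation}\label{Zl}
Z_\lambda v(\lambda)=w(\lambda),\qquad Z_{-\lambda}^\dagger Z_\lambda=\tfrac12\big(v(-\lambda)v(-\lambda)^\dagger+v(\lambda)v(\lambda)^\dagger\big)=I_2.
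\end{equation}

\emph{Step 2: the line.} We construct $Z\in\cE^{9\times2}$ and $Y\in\cE^{2\times9}$ such that
\begin{equation}\label{ZY}
\begin{aligned}
&Zv=w,\qquad YZ=I_2,\qquad Y(\lambda)=Z(-\lambda)^\dagger\quad\text{for }\lambda\in\Lambda,\\
&Z=\rho X^\flat+\bo(|t|^M),\qquad Y=\rho(X^\flat)^*+\bo(|t|^M),\qquad t\to0.
\end{aligned}
\end{equation}
By item (1) of Lemma~\ref{lem:ext}, choose $y\in\cE^8$ with $y(\lambda)=Z_\lambda e_2$ for $\lambda\ne0$ and $y=(\rho X^\flat)e_2+\bo(|t|^M)$. Put $Z^0:=[w-fy,\,y]$. Then $Z^0v=w$, and $Z^0=\rho X^\flat+\bo(|t|^M)$ by (ii). Moreover $Z^0(\lambda)=Z_\lambda$, because both matrices agree on $e_2$ and on $v(\lambda)$. Choose also $Y^0\in\cE^{2\times8}$ with $Y^0(\lambda)=Z_{-\lambda}^\dagger$ for $\lambda\ne0$ and $Y^0=\rho(X^\flat)^*+\bo(|t|^M)$.

Let $\tau(t):=t^M\sigma_0(t)$. By \eqref{Zl} and $(X^\flat)^*X^\flat=I_2$, the matrix $I_2-Y^0Z^0$ vanishes on $\Lambda\setminus\{0\}$ and is $\bo(|t|^M)$ at $0$. By Lemma~\ref{lem:ent}, its entries lie in $\tau\cE$. Define
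\[
Y^1:=Y^0+2(v-Y^0w)e_1^\tp,\qquad J:=I_2-Y^1Z^0.
\]
Since $v-Y^0w=(I_2-Y^0Z^0)v$, the entries of $Y^1-Y^0$ and of $J$ lie in $\tau\cE$. Since the first entry of $w$ is $1/2$, we have $Y^1w=v$, that is, $Jv=0$. Thus $J=\tau uv^\perp$ for some $u\in\cE^2$, where $v^\perp:=[-f,1]$. Set
\[
Z:=\begin{bmatrix}Z^0\\ \tau v^\perp\end{bmatrix},\qquad Y:=\big[(I_2+J)Y^1,\ \ \tau(v^\perp u)u\big].
\]
Then $Zv=w$ and $YZ=(I_2+J)(I_2-J)+J^2=I_2$. The matrices $Z$ and $Y$ agree modulo $\tau$ with $Z^0$ and $Y^0$ padded by zeros. This gives the remaining conditions in \eqref{ZY}.

\emph{Step 3: high order along the line.} Applying item (2) of Lemma~\ref{lem:ext} to each entry, we get $X_0\in\cA^{9\times2}$ with $\rho X_0=Z$, $\rho X_0^*=Y$ and $X_0=X^\flat+\bo(|\xi|^M)$. The defect $\Delta:=I_2-X_0^*X_0$ satisfies $\Delta=\Delta^*$, $\rho\Delta=0$ and $\Delta=\bo(|\xi|^M)$. By item (3) of Lemma~\ref{lem:ext}, its entries lie in $D\cA$. Replacing $X_0$ by $X_0(I_2+\Delta/2)$ changes the defect to $\frac34\Delta^2+\frac14\Delta^3$. It changes neither $\rho X_0$ nor the derivatives of order less than $M$ at the origin. After finitely many repetitions we obtain $X_1\in\cA^{9\times2}$ with
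\[
\rho X_1=Z,\qquad X_1=X^\flat+\bo(|\xi|^M),\qquad I_2-X_1^*X_1\in D^{2m}\cA^{2\times2}.
\]

\emph{Step 4: an exact isometry.} On $\R^2$ put $G:=(X^\flat-X_1)/D^{2m}$. This periodic function is smooth outside $2\pi\Z^2$. Its derivatives of order $j\le2$ are $\bo(|\xi|^{M-4m-j})$ at the origin. So $G\in C^2$, and hence $\|G\|_0<\infty$. For small $\eta>0$, choose a matrix $P$ of trigonometric polynomials with $\|P-G+\frac\eta2X^\flat\|_0\le\eta^2$. Put
\[
X_2:=X_1+D^{2m}P=X^\flat+D^{2m}(P-G).
\]
Then $\rho X_2=Z$ and $I_2-X_2^*X_2=D^{2m}T$ for some $T=T^*\in\cA^{2\times2}$. On $\R^2$ we have
\[
T=-(X^\flat)^\dagger(P-G)-(P-G)^\dagger X^\flat-D^{2m}(P-G)^\dagger(P-G).
\]
Since $\|\cdot\|_0$ is submultiplicative, $\|T-\eta I_2\|_0\le C\eta^2$ with $C$ independent of $\eta$. For small $\eta$, Lemma~\ref{lem:sos} gives $T=\eta B^*B$ with $B\in\cA^{4\times2}$ and $|B|\le2$ on $\R^2$. Define
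\[
X:=\begin{bmatrix}X_2\\ \sqrt\eta\,D^mB\end{bmatrix}\in\cA^{13\times2}.
\]
Then $X^*X=I_2$, and $(\rho X)v=w$ because $\rho D=0$. Finally, $|X-X^\flat|\le C\sqrt\eta\,D^m\le C\sqrt\eta\,\delta^m$ on $\R^2$. Taking $\eta$ small gives \eqref{iso}.
\end{proof}

\section{Properties of Scale-orthogonal Wavelets and Limits to Their Decay}\label{sec:obs}

In this section $\Psi$ is a scale-orthogonal wavelet with $L$ generators of $H=\Hg$ or $H=\Hd$, and $\Pi$ is the corresponding symbol in \eqref{Pi}. We show that the space spanned by the coarse scales has finite-dimensional fibers, and then we continue its projection to complex frequencies.

\subsection{The Fibers of the Coarse Scales}
The \emph{fiber} of $f\in(L_2(\R^d))^d$ at $\xi$ is the sequence $(\wh f(\xi^{(k)}))_{k\in\Z^d}\in l_2(\Z^d;\C^d)$. We use the following standard facts \cite{hel64,bow00}. The orthogonal projection onto a closed $\Z^d$-shift-invariant subspace acts on the fiber at almost every $\xi$ as an orthogonal projection. If the subspace is generated by the shifts of countably many functions, then the range of this fiber projection is the closed span of their fibers. Since the shifts of $\Psi$ form a Riesz basis, the Gram matrix $\Gamma(\xi):=\sum_k\wh\Psi(\xi^{(k)})^\dagger\wh\Psi(\xi^{(k)})$ and its inverse are bounded. With
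\[
G(\xi,\xi'):=\wh\Psi(\xi)\Gamma(\xi)^{-1}\wh\Psi(\xi')^\dagger,
\]
the orthogonal projection $P_j$ onto $W_j$ is therefore given by
\begin{equation}\label{Pj}
\wh{P_jf}(\xi)=\sum_{k\in\Z^d}G(2^{-j}\xi,2^{-j}\xi+2\pi k)\,\wh f(\xi+2^{j+1}\pi k).
\end{equation}

Call $f$ a \emph{test function} if $\wh f$ is bounded and has compact support in $\R^d\setminus\{0\}$. For $j\le0$, each coset of $2^{j+1}\pi\Z^d$ meets this support in $\bo(2^{-jd})$ points. Parseval's identity and the Cauchy--Schwarz inequality then give, for every $g\in L_2$,
\begin{equation}\label{tail}
\sum_{k\in\Z^d}|\la f,2^{jd/2}g(2^j\cdot-k)\ra|^2\le C\int_{2^{-j}\operatorname{supp}\wh f}|\wh g(\xi)|^2d\xi,\qquad j\le0,
\end{equation}
where $C$ depends only on $\operatorname{supp}\wh f$ and $\|\wh f\|_\infty$. The right-hand side is summable over $j\le0$.

The rank computed in the next lemma is the dimension function of wavelet theory; see \cite{aus95} for scalar orthonormal wavelets.

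\begin{lemma}\label{lem:fib}
The space $V:=\bigoplus_{j<0}W_j$ is shift-invariant. Its fiber projection $K(\xi)$ has the $d\times d$ blocks
\begin{equation}\label{K}
K_{k,k'}(\xi)=\delta_{k,k'}\Pi(\xi^{(k)})-\sum_{j\ge0,\ k'-k\in2^j\Z^d}G(2^{-j}\xi^{(k)},2^{-j}\xi^{(k')}),
\end{equation}
and the mean of $\operatorname{rank}K(\xi)$ over $\T^d$ equals $L/(2^d-1)$. If $\Psi$ is integrable, then $\wh\Psi(0)=0$.
\end{lemma}

\begin{proof}
The spaces $H$ and $W_j$, $j\ge0$, are shift-invariant. Hence so is $V=H\ominus\bigoplus_{j\ge0}W_j$, and \eqref{K} follows from \eqref{Pj}.

Let $f$ be a test function and $f_y:=f(\cdot-y)$. We average the identity $\sum_j\|P_jf_y\|^2=(2\pi)^{-d}\int\wh f^{\,\dagger}\Pi\wh f$ over $y\in[0,2^J]^d$. For $j\ge-J$, the averaging removes all terms with $k\ne0$ in \eqref{Pj}. The sum over $j<-J$ tends to zero as $J\to\infty$, uniformly in $y$, by \eqref{tail} and the lower Riesz bound. Since $f$ is arbitrary, we obtain $\sum_{j\in\Z}G(2^j\xi,2^j\xi)=\Pi(\xi)$ almost everywhere. So $K_{k,k}(\xi)=\sum_{j\ge1}G(2^j\xi^{(k)},2^j\xi^{(k)})$, and
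\[
\int_{\T^d}\operatorname{tr}K=\sum_{j\ge1}2^{-jd}\int_{\R^d}\operatorname{tr}G(\xi,\xi)\,d\xi=\frac1{2^d-1}\int_{\T^d}\operatorname{tr}(\Gamma^{-1}\Gamma)=\frac{(2\pi)^dL}{2^d-1}.
\]
The rank of an orthogonal projection equals its trace.

If $\Psi$ is integrable, let $\xi\to0$ along rays in $\Pi(\xi)\wh\Psi(\xi)=\wh\Psi(\xi)$. This gives $\Pi(\xi)\wh\Psi(0)=\wh\Psi(0)$ for all real $\xi\ne0$. Since $d\ge2$, it follows that $\wh\Psi(0)=0$.
\end{proof}

\subsection{The Two Obstructions}

\begin{proof}[\textbf{Proof of item (2) of Theorem~\ref{thm:on}}]
Here $\Gamma=I_L$, and $\wh\Psi$ is holomorphic in the tube $\Omega:=\{|\im\xi|<\gamma\}$. Thus $G(\xi,\xi')=\wh\Psi(\xi)\wh\Psi^*(\xi')$ is holomorphic in $\Omega\times\Omega$. The sum in \eqref{K} is finite if $k\ne k'$. If $k=k'$, it converges locally uniformly in $\Omega$, because $\wh\Psi(0)=0$. In both cases it is holomorphic in $\Omega$.

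Suppose that $\xi^0\in\Omega$ is not real and that $q(\xi^0+2\pi k_a)=0$ for distinct $k_1,\ldots,k_\nu\in\Z^d$, where $\nu>L/(2^d-1)$. Choose a coordinate $s$ with $\im\xi^0_s\ne0$, and consider the $\nu\times\nu$ matrix
\[
A(\xi):=\Big(q(\xi^{(k_a)})\,e_s^\tp K_{k_a,k_b}(\xi)e_s\Big)_{1\le a,b\le\nu}.
\]
By \eqref{Pi} and \eqref{K}, $A$ extends holomorphically to $\Omega$. By Lemma~\ref{lem:fib}, $\operatorname{rank}K(\xi)<\nu$ on a subset of $\R^d$ of positive measure. Therefore $\det A\equiv0$ in $\Omega$. However, $A(\xi^0)$ is diagonal with the nonzero entries $\pm(\xi^0+2\pi k_a)_s^2$. This contradiction proves \eqref{count}.

For $\xi=(0,\ldots,0,2\pi i\sqrt N)$ and $k=(k',0)$, we have $q(\xi^{(k)})=4\pi^2(|k'|^2-N)$. This gives the bound on $r_{d-1}(N)$. If $d\ge3$, then $r_{d-1}(5^j)\ge r_2(5^j)=4(j+1)$, so $\gamma$ is bounded in terms of $d$ and $L$. For $T\ge2$ we have $\sum_{1\le N<T}r_{d-1}(N)\ge c_dT^{(d-1)/2}$, so one of these terms is at least $c_dT^{(d-3)/2}$. Taking $T=(\gamma/2\pi)^2$ gives $\gamma\le C_dL^{1/(d-3)}$ for $d\ge4$. Finally, if $d=2$ and $\xi=(\pi,i\pi)$, then both $k=0$ and $k=(-1,0)$ are counted in \eqref{count}. So $\gamma>\pi$ forces $L\ge6$.
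\end{proof}

\begin{proof}[\textbf{Proof of item (2) of Theorem~\ref{thm:so}}]
Assume that $\int|\Psi|^2e^{c|x|^p}dx<\infty$. We shall bound $c$ in terms of $d$ and $L$.

\emph{Step 1: a Gram determinant.} The space $V$ is generated by the integer shifts of the functions $\Psi^l(2^{-j}\cdot)$, $j\ge1$. Up to constant factors, their fibers are $w_{j,l}(\xi):=(\wh{\Psi^l}(2^j\xi^{(k)}))_k$. If $f$ and $g$ are two of these functions with $j\le J$, then the Cauchy--Schwarz inequality gives
\[
|\la f,g(\cdot-k)\ra|\le C\exp\big(-\tfrac c2\,2^{-Jp}|k/2|^p\big),\qquad k\in\Z^d.
\]
These numbers are the Fourier coefficients of the inner product of the two fibers. Since $p$ and $d$ are conjugate exponents, Young's inequality shows that this inner product is a periodic entire function bounded by
\begin{equation}\label{type}
C\exp\big(\kappa\,c^{1-d}|\im\xi|^d\big),\qquad\kappa=\kappa(d,J).
\end{equation}
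In particular, the dimension $r_J$ of $\operatorname{span}\{w_{j,l}(\xi):j\le J,\ l\le L\}$ is constant almost everywhere. By Lemma~\ref{lem:fib}, $r:=\sup_Jr_J=L/(2^d-1)$.

The entry of $w_{j+1,l}(\xi)$ at $k$ is the entry of $w_{j,l}(2\xi)$ at $2k$. So $r_{J+1}=r_J$ implies $r_{J+2}=r_{J+1}$. Since $r_1\ge1$, we get $r_L=r$. Choose $r$ of the fibers with $j\le L$ whose Gram determinant $F$ is not identically zero. Then $F$ is periodic and entire, and it satisfies \eqref{type} with some $\kappa=\kappa(d,L)$.

\emph{Step 2: $F$ vanishes wherever $q$ does.} The chosen fibers form a basis of the range of $K(\xi)$ almost everywhere. By Cramer's rule, $FK_{0,0}$ extends to an entire function. The matrix $\Gamma$ is entire, and it is invertible near the origin. Since $\wh\Psi(0)=0$, the series $\sum_{j\ge0}G(2^{-j}\xi,2^{-j}\xi)$ is holomorphic in a complex ball around the origin. By \eqref{K}, $F\Pi$ extends holomorphically to this ball. Hence $q$ divides $F\xi_s^2$ there for each $s$, and $F$ vanishes on the part of the cone $\{q=0\}$ inside the ball. The cone is a union of complex lines through the origin, so $F$ vanishes on the whole cone.

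\emph{Step 3: counting zeros.} Choose $\alpha\in\R^d$ such that $F(\alpha)\ne0$ and the numbers $|\alpha+2\pi k|$, $k\in\Z^d$, are distinct. For each $k$, the quadratic polynomial $z\mapsto q(\alpha+2\pi k+ze_1)$ has a root of modulus $|\alpha+2\pi k|$. By Step 2 and periodicity, this root is a zero of $z\mapsto F(\alpha+ze_1)$. Jensen's formula on the circle $|z|=eR$ gives
\[
\kappa\,c^{1-d}(eR)^d+C\ge\#\{k:|\alpha+2\pi k|\le R\}=(\omega_d+o(1))(R/2\pi)^d,\qquad R\to\infty,
\]
where $\omega_d$ is the volume of the unit ball. Therefore $c^{d-1}\le\kappa(2\pi e)^d/\omega_d$.
\end{proof}

\section{Construction of Orthonormal Wavelets with Gaussian Decay}\label{sec:on}

We now apply Theorem~\ref{thm:iso} to a filter bank of Meyer type \cite{mey92}, and we complete the resulting isometry by a Householder reflection (cf.\ \cite{js94}). In this section $d=2$, and $\omega$ runs over $\{0,1\}^2$.

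\begin{proof}[\textbf{Proof of item (1) of Theorem~\ref{thm:on}}]
Let $\kappa_0\in(0,1)$ be the harmonic measure of the segment $[-1,1]$ in the strip $0<\im z<2$, seen from $z=i$. Put $s:=(n+3)/\kappa_0$. Choose $m\in\N$, then $\theta\in(0,1)$, and then $\eps>0$ such that
\begin{equation}\label{params}
(3/4)^m+\theta\pi^m+3\eps(1+3\pi^m)(\pi^m+\theta^{-2})\le2^{-s}.
\end{equation}
Let $M:=4m+3$.

\emph{Step 1: the data for Theorem~\ref{thm:iso}.} Take a smooth $2\pi$-periodic function $\mu\ge0$ on $\R$ with $\mu^2+\mu^2(\cdot+\pi)=1$ and $\mu=1$ on $[-2\pi/5,2\pi/5]$. Put
\[
a_1(\xi):=\mu(\xi_1)\mu(\xi_2),\qquad a_2(\xi):=e^{-i\xi_1}\mu(\xi_1+\pi)\mu(\xi_2),
\]
\[
h(\xi):=\tfrac12\big[1,\,e^{-i\xi_1/2},\,e^{-i\xi_2/2},\,e^{-i(\xi_1+\xi_2)/2}\big]^\tp.
\]
For real $\xi$, we have $\sum_\omega(a_i\ol{a_j})(\xi+\pi\omega)=\delta_{i,j}$, and the four vectors $h(\xi+2\pi\omega)$ form an orthonormal basis of $\C^4$. Hence
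\[
X^\flat(\xi):=\sum_\omega h(\xi+2\pi\omega)\,\big[\,\ol{a_1(\xi/2+\pi\omega)},\ \ol{a_2(\xi/2+\pi\omega)}\,\big]
\]
is smooth and periodic, has orthonormal columns, and satisfies
\begin{equation}\label{Xh}
X^\flat(2\xi)^\dagger h(2\xi)=[a_1(\xi),a_2(\xi)]^\tp.
\end{equation}
Near the origin, $X^\flat(\xi)=[h(\xi),\,-e^{i\xi_1/2}h(\xi+2\pi e_1)]$ is real analytic. We pad $X^\flat$ with zero rows as needed.

By Lemma~\ref{lem:ext}, choose $f\in\cE$ with $f(\lambda)=\lambda/|\lambda|$ on $\Lambda\setminus\{0\}$ and $f=\bo(|t|^M)$. Define
\[
v:=[1,f]^\tp,\qquad w(t):=v(t/2)\otimes h(\xi(t))=\begin{bmatrix}h(\xi(t))\\ f(t/2)h(\xi(t))\end{bmatrix}.
\]
For $\lambda=\lambda_1+i\lambda_2\in\Lambda$, we have $\re\xi(\lambda)=\pi(\lambda_1,\lambda_2)$, and so
\[
h(\xi(-\lambda))^\dagger h(\xi(\lambda))=\tfrac14\big(1+(-1)^{\lambda_1}\big)\big(1+(-1)^{\lambda_2}\big).
\]
This vanishes unless $\lambda\in2\Lambda$. If $\lambda\in2\Lambda\setminus\{0\}$, then $v(-\lambda/2)^\dagger v(\lambda/2)=0$. Thus $w(-\lambda)^\dagger w(\lambda)=0$ for all $\lambda\in\Lambda\setminus\{0\}$. The other hypotheses of Theorem~\ref{thm:iso} are immediate, and we obtain $X\in\cA^{13\times2}$ satisfying \eqref{iso}.

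\emph{Step 2: the filter bank.} Pad $X$ to $16$ rows and put $E:=[e_{15},e_{16}]$. Then $E^*X=0$ and $(X-E)^*(X-E)=2I_2$. So
\[
R:=I_{16}-(X-E)(X-E)^*
\]
satisfies $R=R^*$, $R^2=I_{16}$, $RX=E$ and $RE=X$. Let $U\in\cA^{16\times16}$ be obtained by reordering the rows of $R$ so that the rows $15,16,5,6$ come first, in this order. Then $U$ is unitary on $\R^2$, and \eqref{iso} gives $(\rho U)w=[1,f,0,\ldots,0]^\tp$. Define $a\in\cA^{4\times4}$ and $b\in\cA^{12\times4}$ by
\begin{equation}\label{ab}
\begin{bmatrix}a(\xi)\\ b(\xi)\end{bmatrix}:=U(2\xi)\big(I_4\otimes h(2\xi)\big).
\end{equation}
Then $|a|\le1$ on $\R^2$. With $u(t):=[1,f(t),0,0]^\tp$, we have
\begin{equation}\label{sumrule}
a(\xi(t/2))\,u(t/2)=u(t),\qquad b(\xi(t/2))\,u(t/2)=0,\qquad t\in\C.
\end{equation}
Let $a^\flat$ be defined on $\R^2$ in the same way, with $X^\flat$ in place of $X$. The rows $15,16$ of the corresponding reflection form $(X^\flat)^\dagger$, and its rows $5,6$ are $e_5^\tp,e_6^\tp$. By \eqref{Xh} and \eqref{iso},
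\begin{equation}\label{aflat}
a^\flat(\xi)=\begin{bmatrix}a_1(\xi)&0&0&0\\a_2(\xi)&0&0&0\\0&\frac12&0&0\\0&\frac12e^{-i\xi_1}&0&0\end{bmatrix},\qquad|a(\xi)-a^\flat(\xi)|\le3\eps\,\delta(2\xi)^m .
\end{equation}
In particular, $a(0)e_1=e_1$.

\emph{Step 3: a contraction estimate.} For $\xi\in\R^2\setminus2\pi\Z^2$ and $y\in\C^4$, define
\[
N_\xi(y):=\delta(\xi)^{-m}|y_1|+\theta|y_2|+\theta^2(|y_3|+|y_4|).
\]
The weight on $y_1$ is the one attached to the normal form in \cite{hm03,hl21}. Note that $|y|\le(\pi^m+\theta^{-2})N_\xi(y)$. If $a_1(\xi)\ne0$, then $\delta(\xi)\le3\pi/5$, and hence $\delta(2\xi)\ge\frac43\delta(\xi)$. For $\delta(2\xi)\ne0$, it follows from \eqref{aflat} that
\begin{align*}
N_{2\xi}(a^\flat(\xi)y)&\le(3/4)^m\delta(\xi)^{-m}|y_1|+\theta|y_1|+\theta^2|y_2|\le\big((3/4)^m+\theta\pi^m\big)N_\xi(y),\\
N_{2\xi}\big((a(\xi)-a^\flat(\xi))y\big)&\le3\eps(1+3\pi^m)|y|.
\end{align*}
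By \eqref{params}, $N_{2\xi}(a(\xi)y)\le2^{-s}N_\xi(y)$. Iterating, we get for almost every $\xi\in\R^2$
\begin{equation}\label{contr}
|a(\xi/2)\cdots a(\xi/2^j)y|\le C2^{-sj}N_{\xi/2^j}(y),\qquad j\in\N.
\end{equation}

\emph{Step 4: an orthonormal basis of $L_2(\R^2)$.} The derivatives of $a$ lie in $\cA$, and $|a|\le1$ on $\R^2$. Therefore $|a(\alpha+i\beta)|\le(1+C|\beta|)e^{C|\beta|^2}$ for $\alpha,\beta\in\R^2$. Since $a(0)e_1=e_1$, the limit
\[
\wh\phi(\xi):=\lim_{j\to\infty}a(\xi/2)\cdots a(\xi/2^j)e_1
\]
exists locally uniformly on $\C^2$. It is entire, and
\begin{equation}\label{phigrowth}
\wh\phi(2\xi)=a(\xi)\wh\phi(\xi),\qquad\wh\phi(0)=e_1,\qquad|\wh\phi(\xi)|\le Ce^{C|\im\xi|^2}.
\end{equation}

If a vector $g=[g_1,\ldots,g_4]^\tp$ has orthonormal integer shifts, then so do the sixteen functions $2g_i(2\cdot-\omega)$. Their Fourier transforms form the vector $\wh g(\xi/2)\otimes h(\xi)$. Multiplication by the periodic unitary matrix $U(\xi)$ gives another set of orthonormal generators of the same shift-invariant space. By \eqref{ab}, these generators are the entries of
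\begin{equation}\label{split}
a(\xi/2)\wh g(\xi/2)\qquad\text{and}\qquad b(\xi/2)\wh g(\xi/2).
\end{equation}

Let the $i$th entry of $\wh{\phi_0}$ be the indicator function of $\T^2+2\pi(i-1,0)$, and put $\wh{\phi_{j+1}}(\xi):=a(\xi/2)\wh{\phi_j}(\xi/2)$. Each $\phi_j$ has orthonormal shifts, $|\wh{\phi_j}|\le1$, and $\wh{\phi_j}\to\wh\phi$ pointwise on $\R^2$. We claim that
\begin{equation}\label{dom}
|\wh{\phi_j}(\xi)|\le C(1+|\xi|)^{-s}\quad\text{almost everywhere, uniformly in }j.
\end{equation}
We may assume that $|\xi|_\infty>\pi$ and that $\xi/2^j\in\T^2+2\pi(i-1,0)$ for some $i\le4$. If $i\ge2$, then $N_{\xi/2^j}(e_i)\le1$ and $|\xi|\le C2^j$, so \eqref{dom} follows from \eqref{contr}. If $i=1$, choose $j'\le j$ with $\pi/2<|\xi/2^{j'}|_\infty\le\pi$. Then $\delta(\xi/2^{j'})>1$, and we apply \eqref{contr} with $j'$ in place of $j$ and with $y=\wh{\phi_{j-j'}}(\xi/2^{j'})$. This proves \eqref{dom}.

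Since $s>1$, dominated convergence shows that $\phi_j\to\phi$ in $L_2$. So $\phi$ has orthonormal shifts, and $\wh\phi$ satisfies \eqref{dom}. Let $V_j$ be the closed span of the entries of $\phi(2^j\cdot-k)$, $k\in\Z^2$, and define
\[
\wh\vartheta(\xi):=b(\xi/2)\wh\phi(\xi/2).
\]
By \eqref{split}, the shifts of the twelve entries of $\vartheta$ form an orthonormal basis of $V_1\ominus V_0$.

Let $g$ be a test function. By \eqref{tail}, its projection onto $V_j$ tends to zero as $j\to-\infty$. For large $j$, the squared norm of this projection is $(2\pi)^{-2}\int|\wh g(\xi)|^2|\wh\phi(2^{-j}\xi)|^2d\xi$, which tends to $\|g\|^2$. Hence $\{2^j\vartheta^l(2^j\cdot-k)\}_{j,k,l}$ is an orthonormal basis of $L_2(\R^2)$.

\emph{Step 5: division by $\xi_1-i\xi_2$.} By \eqref{sumrule}, $u(t)=a(\xi(t/2))\cdots a(\xi(t/2^j))u(t/2^j)$ for all $j$, and $u(t/2^j)\to e_1$. The partial products are bounded, so $\rho\wh\phi=u$. The second identity in \eqref{sumrule} now gives $\rho\wh\vartheta=0$. Therefore
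\[
\wh{\psi^l}(\xi):=\frac{\wh{\vartheta^l}(\xi)}{\xi_1-i\xi_2},\qquad l=1,\ldots,12,
\]
are entire functions. On $\R^2$ we have $|\xi_1-i\xi_2|=|\xi|$. So multiplication of Fourier transforms by $\xi_1-i\xi_2$ is a unitary map from $\dot H^1(\R^2)$ onto $L_2(\R^2)$. It sends $\psi^l(2^j\cdot-k)$ to $2^j\vartheta^l(2^j\cdot-k)$. Thus the functions $\psi^l(2^j\cdot-k)$ form an orthonormal basis of $\dot H^1(\R^2)$.

It remains to prove the decay. By \eqref{phigrowth}, $|\wh{\psi^l}(\xi)|\le Ce^{C|\im\xi|^2}$ where $|\xi_1-i\xi_2|\ge1$. The maximum principle in $\xi_1$ extends this bound to $\C^2$. By \eqref{dom}, $|\wh{\psi^l}(\xi)|\le C(1+|\xi|)^{-s}$ on $\R^2$. Fix $\alpha,\beta\in\R^2$. The function $z\mapsto\wh{\psi^l}(\alpha+z\beta)$ is bounded by $Ce^{C|\beta|^2}$ in the strip $0\le\im z\le2$, and by $C(1+|\beta|)^s(1+|\alpha|)^{-s}$ on $[-1,1]$. The two-constants theorem at $z=i$ yields
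\[
|\wh{\psi^l}(\alpha+i\beta)|\le C(1+|\alpha|)^{-\kappa_0s}e^{C|\beta|^2}.
\]
Since $\kappa_0s=n+3$, item (2) of Lemma~\ref{lem:ent} completes the proof.
\end{proof}

\section{Construction of Scale-orthogonal Wavelets with Optimal Decay}\label{sec:so}

Scale-orthogonal wavelets can be written down explicitly. We use polyharmonic splines and the prewavelet formula of \cite{mru91,kuw13}, adapted to the Dirichlet form. The new point is to localize with the function $D$ of Lemma~\ref{lem:D}. It cancels all complex zeros of $q$, whereas the difference operator behind the usual polyharmonic B-splines \cite{rab92} vanishes only at the real one.

\begin{proof}[\textbf{Proof of item (1) of Theorem~\ref{thm:so}}]
Fix $N\in\N$ with $2N\ge n+d+1$, and let $\omega$ run over $\{0,1\}^d$. The entire function $g:=D/q$ satisfies
\begin{equation}\label{g}
|g(\xi)|\le C(1+|\re\xi|)^{-2}e^{C|\im\xi|^d}.
\end{equation}
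Indeed, if $|\re\xi|\ge2|\im\xi|+1$, then $\re q(\xi)\ge\frac34|\re\xi|^2$. Otherwise $|\xi|\le3|\im\xi|+1$, and item (1) of Lemma~\ref{lem:ent} applies. Consequently,
\[
S(\xi):=\sum_{k\in\Z^d}g(\xi^{(k)})^{2N-1}
\]
is even, periodic, entire and bounded by $Ce^{C|\im\xi|^d}$. By Lemma~\ref{lem:D}, $S>0$ on $\R^d$. For $\nu\in\{0,1\}^d\setminus\{0\}$, define
\begin{equation}\label{psinu}
\wh{\psi^\nu}(2\xi):=e^{-i\nu\cdot\xi}D(\xi)^{N-1}g(\xi)^N\prod_{\omega\ne0}S(\xi+\pi\omega).
\end{equation}
These functions are real-valued. By \eqref{g} and Lemma~\ref{lem:ent}, they have the required smoothness and decay.

We identify $\dot H^1(\R^d)$ with the space of measurable $\wh u$ such that $|\xi|\wh u\in L_2$. Let $V_j$ be the closed subspace of those $u$ for which $q^N\wh u$ is $2^{j+1}\pi\Z^d$-periodic. These spaces are nested and are dilates of one another. If $u$ lies in all of them, then $q^N\wh u$ is constant, and $u=0$ because $q^{1-2N}$ is not integrable near the origin. If $u$ is orthogonal to all of them, then
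\[
\sum_{k\in\Z^d}(\wh u\,q^{1-N})(\xi+2^{j+1}\pi k)=0\quad\text{almost everywhere, for every }j.
\]
On a fixed ball and for large $j$, the $L_1$ norm of the sum over $k\ne0$ is at most $\int_{|\xi|\ge2^j}|\wh u|q^{1-N}$. This tends to zero by the Cauchy--Schwarz inequality, and so $u=0$. Hence $\dot H^1(\R^d)$ is the orthogonal sum of the spaces $V_{j+1}\ominus V_j$.

Put $\varpi:=D^{2N-1}/S=\big(\sum_kq(\xi^{(k)})^{1-2N}\big)^{-1}$. On $\R^d$ this function is continuous and periodic, and it vanishes only on $2\pi\Z^d$. Write $u\in V_0$ as $\wh u=y\,\varpi\,q^{-N}$ with $y$ periodic. If $u'\in V_{-1}$ and $\wh{u'}=\tau q^{-N}$, then
\[
\|\nabla u\|^2=(2\pi)^{-d}\int_{\T^d}|y|^2\varpi,\qquad\la\nabla u,\nabla u'\ra=(2\pi)^{-d}\int_{\T^d}y\,\ol\tau.
\]
Here $\tau$ is $\pi\Z^d$-periodic, and every bounded such function that vanishes near $\pi\Z^d$ is allowed. Therefore $u\perp V_{-1}$ if and only if
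\begin{equation}\label{ysum}
\sum_\omega y(\xi+\pi\omega)=0\quad\text{almost everywhere}.
\end{equation}
For each $\xi$, all but at most one of the numbers $\varpi(\xi+\pi\omega)$ exceed a fixed positive constant. By \eqref{ysum}, the value of $y$ at the exceptional point is minus the sum of the other values. So $\int_{\T^d}|y|^2\varpi$ is comparable to $\int_{\T^d}|y|^2$.

Thus $y\mapsto u$ is an isomorphism from the subspace \eqref{ysum} of $L_2(\T^d)$ onto $V_0\ominus V_{-1}$. This subspace has the orthogonal basis $e^{-ik\cdot\xi}$, $k\in\Z^d\setminus2\Z^d$. The function $\prod_\omega S(\xi+\pi\omega)$ is $\pi\Z^d$-periodic and lies between two positive constants. Multiplying by it gives a Riesz basis of the same subspace. By \eqref{psinu}, the member of this basis with $k=\nu+2k'$ corresponds to $2^{-d}\psi^\nu(\cdot/2-k')$. After a dilation, the integer shifts of the $\psi^\nu$ form a Riesz basis of $V_1\ominus V_0$.
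\end{proof}

\section{Some Consequences and Remaining Questions}\label{sec:rem}

The Gram matrix $\Gamma$ of the wavelets \eqref{psinu} is real analytic and positive definite. So $\Gamma^{-1/2}$ has exponentially decaying Fourier coefficients, and orthonormalization gives orthonormal wavelets of $\Hg$ with exponential decay in every dimension. This recovers the known entry of the table in Section~1. For $d\ge3$, Theorem~\ref{thm:on} shows that the loss of decay in this step cannot be avoided by any other construction with finitely many generators.

In the plane, the functions with Fourier transforms $(\xi_1-i\xi_2)\wh{\psi^l}$ and $(\xi_1+i\xi_2)\wh{\psi^l}$ form two orthonormal wavelets of $L_2(\R^2)$. Both have Gaussian decay, although one is the Beurling transform of the other. Moreover, the real and imaginary parts of $\psi^1,\ldots,\psi^{12}$ generate a real Parseval frame of $\dot H^1(\R^2)$ with Gaussian decay.

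Our results determine the order of decay, but not the best constants $c$ and $\gamma$. We do not know whether the orthonormal basis in Theorem~\ref{thm:on} can be chosen real-valued. Nor do we know the least number of generators for which Gaussian decay is possible; by Theorem~\ref{thm:on} it lies between six and twelve. For $\Hd$ with $d\ge3$ we have proved only the obstructions. Bounded domains and variable coefficients are not treated here.

\end{document}
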